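\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Edge-statistics Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $0<\ell<\binom k2$. Alon, Hefetz, Krivelevich and Tyomkyn conjectured that in any very large graph, the proportion of $k$-vertex subsets spanning exactly $\ell$ edges is at most $e^{-1}+o_k(1)$. Kwan, Sudakov and Tran proved this when $\ell$ is far from both ends of its range. The other cases were settled by Fox and Sauermann and, independently, by Martinsson, Mousset, Noever and Truji\'c. We give a short self-contained proof that treats all values of $\ell$ at once. Its only tools are Markov's inequality, the Cauchy--Schwarz inequality and elementary estimates for binomial probabilities.
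\end{abstract}

\section{Introduction}

For integers $n\geq k\geq 1$ and $0\leq \ell\leq\binom k2$, let $I(n,k,\ell)$ be the largest proportion of the $k$-vertex subsets of an $n$-vertex graph that can span exactly $\ell$ edges. By averaging, this proportion does not increase with $n$. Its limit $\ind(k,\ell)$ as $n\to\infty$ is the \emph{edge-inducibility}, introduced by Alon, Hefetz, Krivelevich and Tyomkyn \cite{AHKT}. Passing to complements gives $\ind(k,\ell)=\ind(k,\binom k2-\ell)$, and empty graphs give $\ind(k,0)=1$. For the values of $\ell$ strictly between the two extremes, Alon et al.\ proposed the following bound.

\begin{conjecture}[The Edge-statistics Conjecture, \cite{AHKT}]\label{conj}
If $0<\ell<\binom k2$, then $\ind(k,\ell)\leq e^{-1}+o_k(1)$.
\end{conjecture}

As they noted, the constant $1/e$ cannot be lowered. It is attained for $\ell=1$ by random graphs of density $1/\binom k2$, and for $\ell=k-1$ by complete bipartite graphs with a $1/k$ fraction of the vertices on one side.

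Conjecture \ref{conj} is now a theorem. Kwan, Sudakov and Tran \cite{KST} proved it for $Ck\leq\ell\leq\binom k2/2$, where $C$ is a large constant, using a polynomial anticoncentration inequality of Meka, Nguyen and Vu \cite{MNV}. The main theorem of Fox and Sauermann \cite[Theorem 1.2]{FS} is the bound for $1\leq \ell\leq Ck$, for any constant $C$. Martinsson, Mousset, Noever and Truji\'c \cite{MMNT} independently gave a shorter proof, valid for $1\leq\ell\leq o(k^{6/5})$. The search for a simpler proof later led Fox, Kwan and Sauermann \cite{FKS} to a version of the conjecture in which each vertex is kept independently. More recently, Jain, Kwan, Mubayi and Tran \cite{JKMT} extended the theorem to hypergraphs, and Grebennikov and Kwan \cite{GK} improved the constant for graphs outside the extremal cases. Both papers rely on polynomial Littlewood--Offord inequalities.

The purpose of this paper is to give a simple proof of the following statement. It contains \cite[Theorem 1.2]{FS}, and indeed all of Conjecture \ref{conj}.

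\begin{theorem}\label{thm-main}
For all integers $k$ and $\ell$ with $0<\ell<\binom k2$, we have
\[\ind(k,\ell)\leq \frac1e+O(k^{-1/12}).\]
\end{theorem}

The exponent $1/12$ has not been optimized. We do not recover the stronger bounds that \cite{FS,GK,KST} give in particular ranges of $\ell$, or their results on hypergraphs.

The closest earlier argument, and the simplest one we know for $\ell\leq Ck$, is that of Martinsson et al.\ \cite{MMNT}. They show that if the sample has $\ell$ edges, then most likely almost all of its vertices have the same degree, and that each fixed value of this degree contributes at most $e^{-1}+o_k(1)$. They must then prove that only one value can occur. This takes a partition of the vertices into heavy and light ones, Chernoff bounds and a variance computation, and it is the source of the restriction $\ell=o(k^{6/5})$.

We also begin by showing that almost all degrees agree, but we do so by a symmetry argument that works for every $\ell$ (Lemma \ref{lem-replace}). We then make no attempt to determine the common degree. Instead, we condition on one extra vertex $x$ and couple the samples containing $0,1,2,\dots$ neighbors of $x$. Counting edges shows that at most one of the coupled samples can succeed. This bounds the total probability by a single binomial probability, which suffices unless $x$ has very small degree. Lemma \ref{lem-poisson} deals with that case.

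Several ingredients come from earlier work. The proof of Lemma \ref{lem-replace} adapts the combinatorial bound on the average sensitivity of polynomial threshold functions due to Diakonikolas, Raghavendra, Servedio and Tan \cite{DRST} and to Harsha, Klivans and Meka \cite{HKM}. The case $\theta=0$ of Lemma \ref{lem-poisson}, and the idea of removing the vertex at which the edge count reaches $\ell$, are from \cite[Section 2]{MMNT}; see also \cite[Section 2]{FS}. We need the extension to $\theta>0$. Couplings like ours appear in \cite[Section 9]{FS} and \cite[Section 3.1]{MMNT} for other partitions of the vertex set, and an antichain argument plays a related role in \cite{GK}.

\medskip
\noindent\textit{Organization.} Section \ref{sect-main} deduces Theorem \ref{thm-main} from two lemmas, which are proved in Sections \ref{sect-replace} and \ref{sect-poisson}. A standard binomial estimate is verified in the appendix.

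\medskip
\noindent\textit{Notation.} Throughout, $G$ is a graph on $n$ vertices and $N(x)$ is the neighborhood of a vertex $x$. We set $a(u,v)=1$ if $u$ and $v$ are adjacent, and $a(u,v)=0$ otherwise (in particular if $u=v$). For a sequence $A=(v_1,\dots,v_t)$ of vertices, possibly with repetitions, and a vertex $w$, let
\[e(A)=\sum_{i<j}a(v_i,v_j)\qquad\text{and}\qquad \deg_A(w)=\sum_i a(w,v_i).\]
Entries of a sequence are always counted with multiplicity. We use the convention $\sgn 0=0$. All implied constants are absolute.

\section{Proof of Theorem \ref{thm-main}}\label{sect-main}

The first lemma says that a sample with $\ell$ edges rarely changes its edge count when one vertex is resampled.

\begin{lemma}\label{lem-replace}
Let $k\geq 3$, and let $x,v_1,\dots,v_k$ be independent uniformly random vertices of $G$. Then for every $\ell$,
\[\P\big[e(v_1,v_2,\dots,v_k)=\ell\text{ and }e(x,v_2,\dots,v_k)\neq\ell\big]\leq 3k^{-1/4}.\]
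\end{lemma}

The second lemma concerns the edge count of a growing sample.

\begin{lemma}\label{lem-poisson}
Let $y_1,y_2,\dots$ be independent and uniformly random in a non-empty subset of $V(G)$, and let $S_i=e(y_1,\dots,y_i)$. Then for all integers $\ell,t\geq1$ and all real $\theta\geq0$,
\[\P[S_t=S_{t+1}=\ell]+\theta\cdot\P[S_t<\ell]\leq e^{\theta-1}.\]
\end{lemma}

To prove the theorem, we may assume that $k$ is large and, by taking complements, that $1\leq\ell\leq\binom k2/2$. Set $m=\lceil k^{1/12}\rceil$. Let $x,v_1,\dots,v_k$ be independent uniformly random vertices of $G$, and let $A=(v_1,\dots,v_k)$. The entries of $A$ are distinct with probability at least $1-k^2/n$, and in that case they form a uniformly random $k$-vertex subset. Since we let $n\to\infty$ with $k$ fixed, it is enough to show that $\P[e(A)=\ell]\leq e^{-1}+O(1/m)$.

\begin{definition}
An entry $v$ of $A$ is \emph{typical} (with respect to $x$) if replacing it by $x$ does not change $e(A)$, that is, if
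\begin{equation}\label{eq-typical}
\deg_A(v)+a(x,v)=\deg_A(x).
\end{equation}
The pair $(x,A)$ is \emph{good} if $e(A)=\ell$ and all but at most $k/m^2$ entries of $A$ are typical.
\end{definition}

By Lemma \ref{lem-replace} and Markov's inequality, the probability that $e(A)=\ell$ but $(x,A)$ is not good is at most $3m^2k^{-1/4}=O(1/m)$. So it remains to show, for each fixed vertex $x$, that $(x,A)$ is good with probability at most $e^{-1}+O(1/m)$.

Fix $x$, and let $p=|N(x)|/n<1$. Then $\deg_A(x)$ equals $j$ with probability
\[\pi_j=\binom kj p^j(1-p)^{k-j}.\]
Choose $y_1,\dots,y_k\in V(G)\setminus N(x)$ and $z_1,\dots,z_k\in N(x)$ uniformly and independently. For $0\leq j\leq k$, let
\[A_j=(y_1,\dots,y_{k-j},z_{k-j+1},\dots,z_k),\]
and let $\cE_j$ be the event that $(x,A_j)$ is good. (If $N(x)$ is empty, we only define $A_0$, and take $\cE_j$ to be empty for $j\geq1$.) Conditioned on $\deg_A(x)=j$, the sequence $A$ is distributed as $A_j$ up to the order of its entries. The order has no effect on being good, so
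\begin{equation}\label{eq-sum}
\P[(x,A)\text{ is good}]=\sum_{j=0}^k\pi_j\,\P[\cE_j].
\end{equation}
The following claim is the reason for this coupling.

\begin{claim}\label{claim-disjoint}
The events $\cE_j$ are pairwise disjoint, and $\cE_j$ is empty for $j>0.6k$.
\end{claim}

\begin{proof}
If $\cE_j$ holds, then by (\ref{eq-typical}) at least $(1-m^{-2})k$ entries of $A_j$ have degree at least $j-1$ in $A_j$. The degrees sum to $2\ell\leq k^2/2$, so $j\leq 0.6k$.

Now suppose that $\cE_j$ and $\cE_{j+s}$ both hold, where $1\leq s\leq 0.6k$. The sequence $A_{j+s}$ arises from $A_j$ by replacing a block $Y$ of $s$ entries by another block $Z$. Let $B$ consist of the other $k-s$ entries. If an entry $b$ of $B$ is typical in both sequences, then subtracting the two instances of (\ref{eq-typical}) gives $\deg_Z(b)-\deg_Y(b)=s$. For each of the at most $2k/m^2$ remaining entries of $B$, this difference is at least $-s$. Hence
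\begin{align*}
e(A_{j+s})-e(A_j)&=\sum_{b\in B}\big(\deg_Z(b)-\deg_Y(b)\big)+e(Z)-e(Y)\\
&\geq s\Big(k-s-\frac{4k}{m^2}\Big)-\frac{s^2}2\;\geq\; sk\Big(0.1-\frac4{m^2}\Big)>0.
\end{align*}
This is a contradiction, since both sequences have $\ell$ edges.
\end{proof}

We also use the following well-known estimate, whose proof is in the appendix.

\begin{claim}\label{claim-binomial}
For $1\leq j\leq k-1$, we have $\pi_j\leq(1-1/k)^{k-1}=e^{-1}+O(1/k)$.
\end{claim}

Set $\theta=\pi_1/\pi_0=kp/(1-p)$. If $\theta\geq1$, then the bound in Claim \ref{claim-binomial} also holds for $j=0$. By Claim \ref{claim-disjoint}, the sum in (\ref{eq-sum}) is then at most $e^{-1}+O(1/k)$, and we are done.

So assume that $\theta<1$. Then
\[\pi_0=(1+\theta/k)^{-k}=e^{-\theta}+O(1/k)\qquad\text{and}\qquad \pi_j=\binom kj\Big(\frac\theta k\Big)^j\pi_0\leq\theta\pi_0\quad\text{for }j\geq1.\]
Moreover, $\deg_A(x)$ has mean $kp<1$, so $\sum_{j\geq m}\pi_j\leq 1/m$ by Markov's inequality.

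Let $t=k-m$ and $S_i=e(y_1,\dots,y_i)$. For $0\leq j<m$, let $\cE_j'$ be the event that $\cE_j$ holds and $y_{t+1},\dots,y_{k-j}$ are all typical in $A_j$. By the symmetry between $y_1,\dots,y_{k-j}$ and a union bound,
\[\P[\cE_j\setminus\cE_j']\leq m\cdot\frac{k/m^2}{k-j}\leq\frac2m.\]
If $\cE_j'$ holds, then $y_{t+1},\dots,y_{k-j}$ all have degree exactly $j$ in $A_j$, by (\ref{eq-typical}). For $j=0$ this gives $S_t=S_{t+1}=\ell$. For $1\leq j<m$ it shows that $y_{t+1}$ lies in an edge of $A_j$, so $S_t<\ell$. As the events $\cE_j'$ are disjoint, Lemma \ref{lem-poisson} yields
\begin{align*}
\sum_{j=0}^k\pi_j\,\P[\cE_j]&\leq\frac3m+\sum_{j=0}^{m-1}\pi_j\,\P[\cE_j']
\leq\frac3m+\pi_0\big(\P[S_t=S_{t+1}=\ell]+\theta\cdot\P[S_t<\ell]\big)\\
&\leq\frac3m+\big(e^{-\theta}+O(1/k)\big)e^{\theta-1}=\frac1e+O(1/m).
\end{align*}
Together with (\ref{eq-sum}), this proves Theorem \ref{thm-main}.

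\section{Proof of Lemma \ref{lem-replace}}\label{sect-replace}

Let $t\geq2$, and let $v_1,\dots,v_t,v_1',\dots,v_t'$ be independent uniformly random vertices. Consider any symmetric real-valued function $f=f(v_1,\dots,v_t)$, and let $f_i$ be its value after $v_i$ is replaced by $v_i'$. Define
\[D(f)=\E|\sgn f-\sgn f_1|\qquad\text{and}\qquad\sigma_i=\sgn(f-f_i).\]
Since $\sgn$ is non-decreasing, $|\sgn f-\sgn f_i|=\sigma_i\cdot(\sgn f-\sgn f_i)$. Exchanging $v_i$ with $v_i'$ swaps $f$ with $f_i$ and negates $\sigma_i$. Therefore $D(f)=2\,\E[\sigma_i\sgn f]$ for every $i$. Averaging over $i$ and applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq-CS}
D(f)^2\leq 4\,\E\bigg[\Big(\frac{\sigma_1+\dots+\sigma_t}{t}\Big)^2\bigg]\leq\frac4t+4\,\big|\E[\sigma_1\sigma_2]\big|.
\end{equation}

We use this inequality twice. First, if $f$ has the form $h(v_1)+\dots+h(v_t)$, then $\sigma_1$ and $\sigma_2$ are independent with mean zero, so $D(f)\leq2/\sqrt t$.

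Second, take $t=k$ and $f=e(v_1,\dots,v_k)-\ell$. For fixed $v_1$ and $v_1'$, the variable $\sigma_1$ is the sign of
\[f-f_1=\sum_{i=2}^k\big(a(v_1,v_i)-a(v_1',v_i)\big),\]
which is a function of $k-1$ vertices of the form just considered. Let $\sigma_1'$ be the sign of this sum after $v_2$ is replaced by $v_2'$. Then $\E|\sigma_1-\sigma_1'|\leq2/\sqrt{k-1}$. Exchanging $v_2$ with $v_2'$ turns $\sigma_1$ into $\sigma_1'$ and negates $\sigma_2$, so
\[2\,\big|\E[\sigma_1\sigma_2]\big|=\big|\E[(\sigma_1-\sigma_1')\sigma_2]\big|\leq\frac{2}{\sqrt{k-1}}.\]
Now (\ref{eq-CS}) gives $D(f)^2\leq4/k+4/\sqrt{k-1}\leq9/\sqrt k$. The probability in the lemma equals $\P[f=0\text{ and }f_1\neq0]$, which is at most $D(f)\leq3k^{-1/4}$. This proves Lemma \ref{lem-replace}.

\section{Proof of Lemma \ref{lem-poisson}}\label{sect-poisson}

For $1\leq i\leq t$, let $q_i=\P[S_i\geq\ell\mid y_1,\dots,y_{i-1}]$, and let $\mu=q_1+\dots+q_t$. The variables $M_i=\one_{S_i<\ell}\cdot\exp(q_1+\dots+q_i)$ satisfy $M_0=1$ and
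\[\E[M_i\mid y_1,\dots,y_{i-1}]=(1-q_i)e^{q_i}M_{i-1}\leq M_{i-1}.\]
Hence $\E[M_t]\leq1$.

Suppose that $S_t=S_{t+1}=\ell$, and let $i\leq t$ be the first index with $S_i\geq\ell$. Then $y_i$ is adjacent to an earlier entry, so deleting $y_i$ from $(y_1,\dots,y_{t+1})$ leaves fewer than $\ell$ edges. Thus
\[\P[S_t=S_{t+1}=\ell]\leq\sum_{i=1}^t\P\big[S_i\geq\ell\text{ and }e(y_1,\dots,y_{i-1},y_{i+1},\dots,y_{t+1})<\ell\big].\]
In the $i$-th summand, the shortened sequence is distributed as $(y_1,\dots,y_t)$. Conditioned on it, the event $S_i\geq\ell$ has probability $q_i$, which depends only on its first $i-1$ entries. So the $i$-th summand equals $\E[\one_{S_t<\ell}\cdot q_i]$. Using $\theta+\mu\leq e^{\theta+\mu-1}$, we conclude that
\[\P[S_t=S_{t+1}=\ell]+\theta\cdot\P[S_t<\ell]\leq\E\big[\one_{S_t<\ell}\cdot(\theta+\mu)\big]\leq e^{\theta-1}\,\E[M_t]\leq e^{\theta-1}.\]
This proves Lemma \ref{lem-poisson}.

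\section*{Appendix}

We verify Claim \ref{claim-binomial}. As a function of $p$, the probability $\pi_j$ is largest at $p=j/k$, where it equals $c_jc_{k-j}/c_k$ with $c_i=i^i/i!$. The ratio $c_{i+1}/c_i=(1+1/i)^i$ increases with $i$, so $c_jc_{k-j}\leq c_1c_{k-1}$ for $1\leq j\leq k-1$. Therefore $\pi_j\leq c_{k-1}/c_k=(1-1/k)^{k-1}$.

\end{document}
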